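\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ord}{\mathcal O}
\newcommand{\C}{\mathcal C}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{No Lipschitz bounds for $L^\infty$ solutions of conservation laws outside the Temple class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For genuinely nonlinear systems of Temple class, Bressan and Goatin constructed an $L^1$ Lipschitz semigroup on a domain of $L^\infty$ data. We prove the converse: no other genuinely nonlinear $n\times n$ system admits such a semigroup, however small the amplitude of the data. For $2\times2$ systems, including the p-system with any strictly convex pressure, an initial distance $d$ can grow to $c\,d|\ln d|$. For a suitable $2\times 2$ system it can grow to $d^\beta$ with $\beta<1$. The examples are exact, piecewise smooth solutions. They adapt the periodic amplification patterns of Bressan, Chen, Zhang and Zhu.
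\end{abstract}

\maketitle

\section{Introduction}

The Cauchy problem for a strictly hyperbolic system
\begin{equation}\label{cl}
u_t+f(u)_x~=~0
\end{equation}
is well understood for data of small total variation. Entropy solutions exist globally \cite{Gl} and form a semigroup satisfying
\begin{equation}\label{lip}
\|u(t)-\tilde u(t)\|_{L^1}~\le~L\,\|u(0)-\tilde u(0)\|_{L^1},
\end{equation}
see \cite{BC,BLY,Bbook}. A central question, stressed in \cite{BMV}, is how much of this theory survives for data that are small only in $L^\infty$. For genuinely nonlinear $2\times2$ systems such data have global solutions \cite{GL,BCM}. It has not been known whether these solutions obey \eqref{lip}.

In this paper we determine all genuinely nonlinear systems for which \eqref{lip} extends to an $L^\infty$ ball. The flux is smooth near the origin of $\R^n$, and $A=Df$ has eigenvalues $\lambda_1<\dots<\lambda_n$, with dual bases of right and left eigenvectors $r_i,l_i$. The $k$-th field is genuinely nonlinear if $\nabla\lambda_k\cdot r_k\ne0$.

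A system is of \emph{Temple class} \cite{T83} if it has Riemann coordinates whose level sets lie in hyperplanes. This is equivalent to
\begin{equation}\label{temple}
l_i\cdot D^2f(r_j,r_k)~=~0\qquad\text{whenever } i\notin\{j,k\}.
\end{equation}
For genuinely nonlinear systems in this class, Bressan and Goatin \cite{BG} proved \eqref{lip} with no restriction on the total variation. Without genuine nonlinearity the estimate can fail even for Temple systems \cite{BG,Bi}.

For general genuinely nonlinear $2\times2$ systems, Bressan, Marconi and Vaidya \cite{BMV} proved H\"older dependence on the data for solutions whose variation is $\Ord(t^{\alpha-1})$, $\alpha>0$. Their exponent tends to one as the amplitude tends to zero. Cheng, Faile and Krupa \cite{CFK} extended this to data in fractional Sobolev spaces. In \cite{BMV} it is also expected that the Lipschitz constant $L(\tau)$, on profiles attained at times $t\ge\tau$, blows up as $\tau\to0$. In the negative direction, Temple \cite{T85} ruled out $L^1$ contractive metrics, which leaves \eqref{lip} possible.

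We show that \eqref{temple} is necessary. Call a solution \emph{regular} if it has a single Lax shock along a smooth curve, is smooth up to this curve from both sides, and is constant on each side for large $|x|$.

\medskip
{\bf Theorem 1.} {\it Assume that, at the origin, the $k$-th field is genuinely nonlinear and $l_i\cdot D^2f(r_j,r_k)\neq0$ for some $j$ and some $i\notin\{j,k\}$. Then for every $\ve,L>0$ there are regular solutions $u,\tilde u$ on $[0,1]\times\R$, bounded by $\ve$, for which \eqref{lip} fails at $t=1$.}

\medskip
{\bf Corollary.} {\it Let all fields be genuinely nonlinear at the origin. The following are equivalent.
\begin{itemize}
\item[(a)] The system is of Temple class in a neighborhood of the origin.
\item[(b)] For some $\ve>0$ there is a continuous semigroup satisfying \eqref{lip}, on a domain in $L^1$ containing all integrable functions bounded by $\ve$, which for piecewise constant data and small times agrees with the Lax solutions of the Riemann problems.
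\end{itemize}}

For two equations the loss can be quantified, within the class
\begin{equation}\label{class}
|u|\le\ve,\qquad \text{Tot.Var.}\{u(t)\}\le\ve\,(1+|\ln t|),\qquad 0<t\le1 .
\end{equation}

{\bf Theorem 2.} {\it Let $n=2$, and let the assumptions of Theorem 1 hold with $j=k$. For every $\ve>0$ there is $c>0$ such that, for all small $d>0$, there are regular solutions $u,\tilde u$ satisfying \eqref{class} with
\[
\|u(0)-\tilde u(0)\|_{L^1}=d,\qquad \|u(1)-\tilde u(1)\|_{L^1}\ge c\,d\,|\ln d| .
\]}

{\bf Theorem 3.} {\it There is a smooth $2\times2$ system, strictly hyperbolic and genuinely nonlinear near the origin, with the following property. For every $\ve>0$ there are $\beta<1$ and a sequence of pairs of piecewise smooth solutions $u,\tilde u$, with Lax shocks and satisfying \eqref{class}, such that
\[
\|u(0)-\tilde u(0)\|_{L^1}=d\to0,\qquad \|u(1)-\tilde u(1)\|_{L^1}\ge d^{\,\beta}>0 .
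\]}

Theorem 2 applies to the p-system near any state and for any pressure with $p'<0<p''$, since its rarefaction curves have nonzero curvature. It gives $L(\tau)\ge c|\ln\tau|$, which confirms the expectation in \cite{BMV}. Theorem 3 shows that, at fixed amplitude, the H\"older exponent in \cite{BMV} cannot in general be taken arbitrarily close to one.

The main idea comes from Bressan, Chen, Zhang and Zhu \cite{BCZZ}, who built on \cite{BCZ}. To rule out BV bounds for front tracking approximations, they construct a periodic interaction pattern, superimpose small waves, and compute what these gain in one cycle. They keep the pattern periodic by altering the wave speeds. Here the speeds are exact, and the pattern is periodic, or nearly so, in $\ln t$.
\begin{itemize}
\item[(i)] In one cycle a shock absorbs a packet of waves, chosen so that nothing comes out. This is repeated on larger and larger scales.
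\item[(ii)] We add an infinitesimal $j$-wave, or shift the shock if $j=k$. By conservation, this perturbation survives every cycle. When \eqref{temple} fails, it sheds in each cycle a train of $i$-waves with zero mean.
\item[(iii)] The trains meet no shock of their own family, so they are not canceled. Their $L^1$ norms add up.
\end{itemize}
For Theorem 3 we follow a single train, which is multiplied by a fixed factor $\kappa>1$ in each cycle, as in \cite{BCZZ}.

Some other ingredients are borrowed. The linearization along a shock is that of Bressan and Marson \cite{BM}. Solving backward or sideways, and choosing incoming waves to cancel reflected ones, are familiar from control theory \cite{Li,Gla}. The coefficients in \eqref{temple} with distinct indices also drive the instability found in \cite{JMR}.

\medskip
{\bf Remark.} Our results concern the modulus of continuity. They do not imply any failure of uniqueness or of continuous dependence. We also do not decide whether $d|\ln d|$ is the exact modulus for the p-system.
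\medskip

Section 2 collects facts on wave curves. Section 3 studies the linearized equations and a single cycle. The theorems are proved in Section 4, and one first order calculation is left to the Appendix.

\section{Wave curves}

Differentiating $Ar_j=\lambda_jr_j$ along $r_k$ gives, for $i\ne j$,
\begin{equation}\label{curv}
l_i\cdot D^2f(r_j,r_k)~=~(\lambda_j-\lambda_i)\,l_i\cdot(Dr_j\,r_k).
\end{equation}
Thus \eqref{temple} says that $l_i\cdot(D\xi\,\zeta)=0$ for all vector fields $\xi,\zeta$ tangent to $\ker l_i$. Equivalently, each distribution $\ker l_i$ is integrable and has flat leaves. This is the definition of the Temple class.

Now take $i,j,k$ as in Theorem 1. Replacing $x$ by $-x$ if needed, we assume $j\ge k$. Normalize $\nabla\lambda_k\cdot r_k=1$. The $k$-shock curve with left state $u^-=0$, and the shock speed, have the expansions \cite{Bbook}
\[
\theta\, r_k+\tfrac12\theta^2Dr_k\,r_k+\Ord(\theta^3),\qquad \lambda_k(0)+\tfrac12\theta+\Ord(\theta^2).
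\]
Let $u^+$ be the point with $\theta=-\sigma$, where $\sigma>0$ is small. A change of frame $x\mapsto x-st$ makes this shock stationary and preserves $L^1$ distances. We call it the \emph{reference shock}. Superscripts $\pm$ denote values at $u^\pm$, and $[u]\doteq u^+-u^-$. Then
\begin{equation}\label{jump}
\lambda_k^\pm=\mp\frac\sigma2+\Ord(\sigma^2),\qquad
[u]=-\sigma\Big(r_k^++\frac\sigma2Dr_k\,r_k+\Ord(\sigma^2)\Big).
\end{equation}

The families $m<k$ on the left and $m>k$ on the right move away from the shock. We call them \emph{outgoing}, and the remaining $n+1$ \emph{incoming}. For small $\sigma$, both
\begin{align}
&r_1^-,\dots,r_{k-1}^-,\ [u]/\sigma,\ r_{k+1}^+,\dots,r_n^+,\label{B1}\\
&r_1^+,\dots,r_k^+,\ r_{k+1}^-,\dots,r_n^-\label{B2}
\end{align}
are bases of $\R^n$. In Sections 3, 4.1 and 4.2 we fix $\sigma$, small compared with $\ve$, and constants may depend on it.

\section{Wave interactions}

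\subsection{Preliminaries}
We use the classical theory of smooth solutions \cite{LY,Li,Ma} in the following form.

\begin{itemize}
\item[(F)] Consider a quasilinear hyperbolic system on the line, or on a half line with a noncharacteristic boundary and with boundary conditions that can be solved for the entering components. Smooth compatible data determine a unique smooth solution for a short time, with finite propagation speed. If a smooth solution exists on a compact time interval, then so does the solution for all nearby smooth compatible data. The change in the solution is bounded in $\C^r$ by the change in the data, and depends smoothly on parameters. The same holds across a Lax shock, treated as a free boundary, when the vectors \eqref{B1} are independent.
\end{itemize}

Let $u$ be a regular solution on $[0,T]$, with a shock $x=X(t)$, $X(0)=0$, and with values close to $u^\pm$ on the two sides. For $v_0\in\C_c^\infty(\R\setminus\{0\})$ and $h$ small, (F) gives a regular solution $u^h$ with data $u(0)+hv_0$. Set
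\[
V(t,x)~\doteq~\lim_{h\to0}\frac1h\int_{-\infty}^x(u^h-u)(t,y)\,dy .
\]
By conservation, $V$ solves the linearized problem
\begin{equation}\label{lin}
V_t+A(u)V_x=0\quad\text{off the shock},\qquad [V]=\xi(t)\,[u]\quad\text{on the shock},
\end{equation}
where brackets denote the jumps at $X(t)$ and $\xi$ is a scalar. If \eqref{lip} holds for $u$ and all $u^h$, lower semicontinuity gives
\begin{equation}\label{tv}
\text{Tot.Var.}\{V(T)\}~\le~L\,\|v_0\|_{L^1}.
\end{equation}

Along an $m$-characteristic, the component $Y_m\doteq l_m(u)\cdot V$ satisfies
\begin{equation}\label{char}
\frac{d}{dt}Y_m=\sum_p g_{mp}Y_p,\qquad g_{mp}\doteq\Big(\frac d{dt}l_m(u)\Big)\cdot r_p(u).
\end{equation}
By \eqref{B1}, the jump condition expresses the outgoing components linearly in terms of the incoming ones. Integrating \eqref{char} therefore defines a unique bounded solution for all bounded, piecewise continuous data.

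For $b\in\R^n$, the \emph{step solution} is the one with $V(0,x)=bH(x)$, where $H$ is the Heaviside function. For $m\ne k$, the \emph{$m$-ray} is the outgoing $m$-characteristic from the initial position of the shock. For $t>0$, each component of the step solution is continuous on either side of the shock, except for a jump of $Y_m$ across the $m$-ray. We write
\[
\kappa(u)~\doteq~\exp\int_0^Tg_{ii}\,dt,\qquad\text{integrated along the $i$-ray}.
\]

\begin{lemma}\label{narrow}
Let $V$ be the step solution. Let $V^\delta$ be solutions with uniformly bounded data, equal to $bH(x)$ for $|x|\ge\delta$. As $\delta\to0$:
\begin{itemize}
\item[(i)] $Y_m^\delta=Y_m+\Ord(\delta)$ outside an $\Ord(\delta)$-neighborhood of the origin and of the $m$-ray.
\item[(ii)] If two outgoing $i$-characteristics start in $[-\delta,\delta]$ with values $y_1,y_2$ of $Y_i^\delta$, then their values at time $T$ differ by $\kappa(u)(y_1-y_2)+o(1)$.
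\end{itemize}
\end{lemma}

\begin{proof}
Incoming characteristics starting in $[-\delta,\delta]$ reach the shock before a time $C\delta$. Call a point exceptional for $Y_m$ if its backward $m$-characteristic ends in $\{0\}\times[-\delta,\delta]$, or on the shock before time $C\delta$. These points lie in a neighborhood as in (i). A characteristic of any other family spends a time $\Ord(\delta)$ among them.

Let $E(t)$ be the supremum of $|Y_m^\delta-Y_m|$ over all $m$ and all non-exceptional points up to time $t$. Integrate \eqref{char}, first for the incoming and then for the outgoing components. This gives $E(t)\le C\delta+C\int_0^tE$, and (i) follows.

In (ii), both characteristics converge to the $i$-ray. For $p\neq i$ and $t>0$, the component $Y_p$ is continuous near this ray. By (i) and dominated convergence, the contributions of the terms $g_{ip}Y_p^\delta$, $p\ne i$, have the same limit on both curves. The term $g_{ii}Y_i^\delta$ gives the factor $\kappa(u)$.
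\end{proof}

\subsection{Absorption of a wave packet by a shock}
We now solve \eqref{cl} backward in time. We prescribe the shock curve $X(t)$ and impose the $n+1$ boundary conditions
\begin{equation}\label{bc}
[f(u)]=X'(t)\,[u],\qquad l_k^-\cdot u(t,X(t)-)=0 .
\end{equation}
By \eqref{B2} they can be solved for the incoming components, which are the ones entering the domain in backward time. Hence (F) applies.

Fix a nonzero $\varphi\in\C_c^\infty(]1,2[)$. Let $(v^-,v^+)$ be a stationary shock close to the reference one, with $l_k^-\cdot v^-=0$. For small $a>0$, let $G$ be the solution on $[0,3]$ which equals this shock at $t=3$ and satisfies \eqref{bc} with $X=a\varphi$.

\begin{lemma}\label{cycle}
If $\sigma$ is small enough, there are $b\in\R^n$ and $c,C_1>0$ such that the following holds for all small $a$ and all $(v^-,v^+)$ in a fixed neighborhood of $(u^-,u^+)$.
\begin{itemize}
\item[(i)] $|G-v^\pm|\le C_1a$ on the two sides, and $|G(0,0\pm)-v^\pm|\le C_1a^2$.
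\item[(ii)] $|\ln\kappa(G)|\le C_1a^2$.
\item[(iii)] At $t=3$ there is a compact interval $[x_1,x_2]$, on the side where the family $i$ is outgoing and meeting neither the shock nor the $i$-ray, such that the step solution satisfies
\[
|Y_i(3,x_2)-Y_i(3,x_1)|~\ge~ca .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By (F), after straightening the shock we have $G=v^\pm+aw^\pm+\Ord(a^2)$ in $\C^1$. Here $w^\pm$ solve equations with constant coefficients, vanish at $t=3$, and satisfy at $x=0$
\begin{equation}\label{wbc}
A(v^+)w^+-A(v^-)w^-=\varphi'\,(v^+-v^-),\qquad l_k^-\cdot w^-=0 .
\end{equation}
The outgoing components of $w$ vanish identically. The incoming ones are multiples of $\varphi'(t-x/\lambda_m(v^\pm))$, so they vanish near the origin. This proves (i).

By \eqref{char}, $\ln\kappa(G)$ is the integral of a fixed smooth 1-form along the path traced by $G$ on the $i$-ray. The path has length $\Ord(a)$, and its endpoints differ by $\Ord(a^2)$. Freezing the coefficients of the form gives (ii).

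Let $Y^0$ be the piecewise constant step solution for $a=0$. In \eqref{char} we have $g_{mp}=\Ord(a)$, and the characteristics are within $\Ord(a)$ of straight lines. Hence $Y_m=Y_m^0+\Ord(a)$ outside an $\Ord(a)$-neighborhood of the shock and of the $m$-ray. Transversal characteristics cross these neighborhoods in time $\Ord(a)$. Substituting once more in the integral equations, we find
\begin{equation}\label{exp}
Y_m=Y_m^0+aY_m^1+\Ord(a^2),
\end{equation}
uniformly on compact sets that avoid the shock and the $m$-ray. There $Y_m^1$ depends continuously on $(v^-,v^+)$.

In the Appendix we show that, for the reference shock and a suitable $b$, the function $Y_i^1(3,\cdot)$ takes different values at the ends of an interval as in (iii). The function $Y_i^0(3,\cdot)$ is constant on that interval. So (iii) follows from \eqref{exp} and continuity in $(v^-,v^+)$.
\end{proof}

The point is that one cycle gains an amount of order $a$, while the pattern returns to its previous state up to order $a^2$.

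\section{Exact solutions with unbounded amplification}

\subsection{A nearly periodic interaction pattern}
Here we prove Theorem 1 and the Corollary.

{\bf 1.} Fix a large $K$. Then take $a$ so small that $Ka$ is small too, and let $N\doteq\lfloor K/a\rfloor$. For $\nu=0,\dots,N$ we construct regular solutions $u^\nu$ on intervals $[t_\nu,1]$. Each equals the reference shock at $t=1$, and satisfies \eqref{bc} with $X=0$ near $t=t_\nu$. Rays and step solutions now start at time $t_\nu$. We require:
\begin{itemize}
\item[(I)] $|u^\nu-u^\pm|\le2C_1(a+\nu a^2)$ on the two sides, and $|u^\nu(t_\nu,0\pm)-u^\pm|\le2C_1\nu a^2$.
\item[(II)] $|\ln\kappa(u^\nu)|\le2C_1\nu a^2$.
\item[(III)] At $t=1$ there are $\nu$ disjoint compact intervals, on the side where the family $i$ is outgoing and away from the shock and the $i$-ray. Across each of them the component $Y_i$ of the step solution changes by more than $ca/2$.
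\end{itemize}
For $\nu=0$ take the reference shock on $[0,1]$.

{\bf 2.} Given $u^\nu$, set $t_{\nu+1}\doteq t_\nu-3\delta$. Extend $u^\nu$ backward to $[t_{\nu+1},t_\nu]$, imposing \eqref{bc} with
\[
X(t)=\delta a\,\varphi\big((t-t_{\nu+1})/\delta\big).
\]
The data are compatible, since $X=0$ near $t_\nu$.

Rescale by the factor $1/\delta$ around $(t_{\nu+1},0)$. As $\delta\to0$, the terminal data converge, locally in every $\C^r$ on each side, to the stationary shock $v^\pm=u^\nu(t_\nu,0\pm)$. By (I) and $\nu a^2\le Ka$, Lemma \ref{cycle} applies to this shock. By (F), the extension exists for small $\delta$, and its rescaling converges to $G$ in $\C^1$ on bounded sets. For $|x|\ge C\delta$ the extension is not affected by the boundary and differs from $u^\nu(t_\nu,\cdot)$ by $\Ord(\delta)$. This defines $u^{\nu+1}$, and (I) follows from Lemma \ref{cycle}(i).

For $t\ge t_\nu$ the new $i$-ray converges to the old one. Hence $\kappa(u^{\nu+1})\to\kappa(G)\kappa(u^\nu)$, which gives (II).

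Let $V^\delta$ be the new step solution. At time $t_\nu$ it is uniformly bounded and equals $bH(x)$ for $|x|\ge C\delta$. By Lemma \ref{narrow}(i), the $\nu$ old intervals still satisfy (III) for small $\delta$.

The $\C^1$ convergence to $G$ and Lemma \ref{cycle}(iii) give
\[
|Y_i^\delta(t_\nu,\delta x_2)-Y_i^\delta(t_\nu,\delta x_1)|~\ge~ca-o(1).
\]
Carry $[\delta x_1,\delta x_2]$ to $t=1$ along the $i$-characteristics. Since $\kappa(u^\nu)>3/4$ by (II), Lemma \ref{narrow}(ii) shows that $Y_i^\delta$ changes by more than $ca/2$ across the image. This interval avoids the new ray, because characteristics of one family do not cross. It lies within $\Ord(\delta)$ of the old ray, so it is disjoint from the old intervals. Thus (III) holds for $\nu+1$.

{\bf 3.} Suppose that \eqref{lip} holds for all regular solutions bounded by $\ve$. By scaling, the length of the time interval is irrelevant. Apply \eqref{tv} to $u^N$, with $v_0=b\,\delta^{-1}\psi(x/\delta)$, where $\psi\in\C_c^\infty(]0,1[)$ is nonnegative and has integral one. Let $\delta\to0$ and use Lemma \ref{narrow}(i). At $t=1$ the covector $l_i(u^N)$ is constant on each side, so (III) gives
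\[
\frac{cK}4~\le~\frac{Nca}2~\le~C\,L\,|b| .
\]
The constants $c,C$ and the vector $b$ do not depend on $K$. For large $K$ this is a contradiction, and Theorem 1 is proved. \qed

\begin{proof}[Proof of the Corollary]
The implication (a)$\Rightarrow$(b) is the theorem of \cite{BG}, applied on a small box in Riemann coordinates.

Assume (b), call the semigroup $S$, and suppose that \eqref{temple} fails at a point $u_*$ near the origin with $|u_*|<\ve$. Theorem 1, applied at $u_*$, gives two regular solutions with values close to $u_*$ that violate \eqref{lip}. Far away, join their end states to zero by the same slowly varying profile. The solutions stay regular and bounded by $\ve$ up to $t=1$, and their distance is unchanged.

It remains to see that such a solution $u$ is a trajectory of $S$. This is the argument of \cite{B95}. On a short interval $[t_1,t_2]$, the small variation theory applies locally in $x$, so $u$ is an $L^1$ limit of front tracking approximations $u_\eta$. By \eqref{lip},
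\[
\|u_\eta(t_2)-S_{t_2-t_1}u_\eta(t_1)\|_{L^1}\le L\int_{t_1}^{t_2}\limsup_{h\to0+}\frac{\|u_\eta(t+h)-S_hu_\eta(t)\|_{L^1}}h\,dt .
\]
Since $S$ agrees with the Lax solutions, the right side tends to zero with the front tracking error. Hence $u(t_2)=S_{t_2-t_1}u(t_1)$. This contradicts \eqref{lip}, so \eqref{temple} holds near the origin.
\end{proof}

\subsection{A periodic pattern with a logarithmic loss}
We prove Theorem 2. By symmetry we may take $j=k=2$ and $i=1$. By \eqref{curv} and \eqref{jump}, $l_1^+\cdot[u]\neq0$ and $l_2^+\cdot[u]\ne0$. Thus
\begin{equation}\label{noteig}
[u]\ \text{ is not an eigenvector of }A(u^+).
\end{equation}

{\bf 1. The pattern.} Let $X=a\varphi$, now with $0\not\equiv\varphi\in\C_c^\infty(]\frac12,1[)$ and $a$ small. Let $p(t)$ be the state near $u^+$ that is joined to $u^-$ by a 2-shock of speed $X'(t)$. Set $G=u^-$ for $x<X(t)$.

On the right both characteristic speeds are negative. We solve \eqref{cl} there with Cauchy data $p(t)$ on the curve, using $y=x-X(t)$ as the evolution variable. By (F), the solution is smooth on a fixed range of $y$, and equals $u^+$ unless
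\[
\frac12-\frac{2y}{|\lambda_2^+|}~\le~t~\le~1-\frac y{2|\lambda_1^+|}\,.
\]
We obtain a regular solution $G$ for $t\ge0$. For some $c_0,C_0>0$, it equals the reference shock outside
\[
\mathcal K~\doteq~\{t\le1,\ |x|\le C_0\}\setminus\{t\le\tfrac14,\ |x|\le c_0\}.
\]

Fix $R>\max\{4,C_0/c_0\}$ and let $\ell_\nu\doteq R^{-\nu}$. The sets $\ell_\nu\mathcal K$ are disjoint. Define $u=G(t/\ell_\nu,x/\ell_\nu)$ on $\ell_\nu\mathcal K$ for $\nu=1,\dots,N$, and let $u$ be the reference shock elsewhere. This is an exact regular solution. We again write $X(t)$ for its shock and $p(t)$ for the right trace. The left state is always $u^-$.

{\bf 2. Shifting the shock.} Let $\omega\mapsto\mathcal R(\omega)$ be the 1-rarefaction curve through $u^-$, with $\mathcal R'(0)=r_1^-$. By \eqref{B1}, for $p$ near $u^+$ the equation
\[
f(p)-f(\mathcal R(\Omega))~=~\Sigma\,\big(p-\mathcal R(\Omega)\big)
\]
defines smooth functions $\Omega(p),\Sigma(p)$. At $p=p(t)$ we have $\Omega=0$ and $\Sigma=s\doteq X'(t)$. Differentiating there in a direction $q$ gives
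\begin{equation}\label{dRH}
(A(p)-s)\,q~=~(\nabla\Omega\cdot q)(\lambda_1^--s)\,r_1^-+(\nabla\Sigma\cdot q)\,(p-u^-).
\end{equation}
Take $q=u_x(t,X(t)+)$. The equation \eqref{cl} and the Rankine--Hugoniot conditions give
\[
(A(p)-s)\,q=-\dot p,\qquad (A(p)-s)\,\dot p=X''(p-u^-).
\]
By \eqref{noteig}, the vector $(A(p)-s)^{-1}(p-u^-)$ is not parallel to $p-u^-$ when $a$ is small. Hence \eqref{dRH} yields
\begin{equation}\label{coef}
|\nabla\Omega\cdot q|\ge c\,|X''|,\qquad \nabla\Sigma\cdot q=-\frac d{dt}\ln\big|l_2^-\cdot(p-u^-)\big| .
\end{equation}

For small $\delta>0$, choose $N\doteq\lfloor|\ln\delta|/(3\ln R)\rfloor$, so that $\delta\le\ell_N^3$. Solve
\[
\tilde X'=\Sigma\big(u(t,\tilde X)\big),\qquad\tilde X(0)=\delta .
\]
The curve $X$ solves the same equation, so $\eta\doteq\tilde X-X>0$. As long as $\eta=\Ord(\delta)$, we have $u(t,\tilde X)=u^+$ and $\eta'=0$ except in the windows $W_\nu\doteq[\ell_\nu/4,\ell_\nu]$. In $W_\nu$, derivatives of $u$ of order $r$ are $\Ord(\ell_\nu^{-r})$, and \eqref{coef} gives
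\[
\frac d{dt}\Big(\eta\ l_2^-\cdot(p-u^-)\Big)~=~\Ord(\eta^2/\ell_\nu^2).
\]
The total change of the quantity in parentheses is $\Ord(\delta^2/\ell_N)=o(\delta)$. By continuation, $\delta/2\le\eta\le2\delta$ on $[0,1]$, provided $a$ and $\delta$ are small.

Set $\omega(t)\doteq\Omega(u(t,\tilde X(t)))$. It vanishes outside the windows. In $W_\nu$, subtracting $\Omega(u(t,X(t)+))=0$, we get
\[
\omega=\eta\,\nabla\Omega\cdot q+\Ord(\delta^2/\ell_\nu^2),\qquad \omega'=\Ord(\delta/\ell_\nu^2).
\]
The integral of $|X''|$ over $W_\nu$ does not depend on $\nu$. Therefore
\begin{equation}\label{gain}
\int_{W_\nu}|\omega|\,dt~\ge~c\,\delta,\qquad\nu=1,\dots,N.
\end{equation}

{\bf 3. The second solution.} Let $\tilde u=u$ for $x>\tilde X(t)$. On the left, let $\tilde u=\mathcal R(\omega(\tau))$ along the lines
\[
x=\tilde X(\tau)+\lambda_1\big(\mathcal R(\omega(\tau))\big)(t-\tau),\qquad0\le\tau\le t\le1,
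\]
and $\tilde u=u^-$ to the left of all of them. Since $\omega'=\Ord(\ell_N)$, we have $\partial x/\partial\tau\ge|\lambda_1^-|/2$. So the lines do not cross, and they define a smooth simple wave. Thus $\tilde u$ is a regular solution.

At $t=0$ the two solutions differ only on $[0,\delta]$, and their distance is $d=\delta\,|[u]|$. At $t=1$ the waves emitted in the windows lie in $x<0$, where $u=u^-$. By \eqref{gain},
\[
\|u(1)-\tilde u(1)\|_{L^1}~\ge~c\int_0^1|\omega|\,d\tau~\ge~c\,N\delta~\ge~c\,d\,|\ln d| ,
\]
with changing constants $c>0$.

At time $t$ at most $|\ln t|/\ln R$ packets are present, each with variation $\Ord(a)$. The emitted wave has variation $\Ord(\delta/\ell_N)$. Hence \eqref{class} holds, and Theorem 2 is proved. \qed

\medskip
The distance is still $d$ at time $\tau=\ell_N/4$. Cutting off the data far away, as in the proof of the Corollary, we obtain $L(\tau)\ge c|\ln\tau|$.

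\subsection{An example with a power loss}
We prove Theorem 3.

{\bf 1. The system.} Choose a smooth odd function $\gamma$. On $z>0$, let it be supported in the union of the open intervals $]2^{-m},\frac32\,2^{-m}[$, $m\ge1$. On each of them let it be nonzero, with compact support and zero integral. Define
\[
\Gamma(z)\doteq(\gamma(z),z),\quad E(z)\doteq1+\int_z^\infty(\gamma')^2,\quad e(z)\doteq(E(z),-\gamma(z)),\quad F(z)\doteq\int_0^z\zeta\,\Gamma'(\zeta)\,d\zeta .
\]
Near the origin, $u=\Gamma(z)+y\,e(z)$ defines coordinates $(y,z)$. With $e_1=(1,0)$, set
\[
f(u)~\doteq~F(z)-y\,e(z)+\tfrac12\big(yE(z)\big)^2e_1 .
\]
Where $z\notin\operatorname{supp}\gamma$, this is the decoupled flux
\begin{equation}\label{dec}
f(u)=\big(-u_1+\tfrac12u_1^2,\ \tfrac12u_2^2\big).
\end{equation}
At the origin $f$ agrees with \eqref{dec} to infinite order. The system is therefore strictly hyperbolic and genuinely nonlinear nearby. Along the curve $\Gamma$,
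\begin{equation}\label{eig}
A\Gamma'=z\,\Gamma',\qquad Ae=-e,\qquad e'=-\gamma'\,\Gamma' .
\end{equation}
Fix $z_1=2^{-m}$ small and $z_2=\frac32z_1$. The amplification factor will be
\[
\kappa~\doteq~E(z_1)/E(z_2)~>~1 .
\]

{\bf 2. The pattern.} Let $\zeta$ be a smooth solution of Burgers' equation $\zeta_t+\zeta\zeta_x=0$ with nondecreasing data, equal to $z_1$ for $x\le-4$ and to $z_2$ for $x\ge-3$. Put $\ell_\nu\doteq6^{-\nu}$.

Let $z$ be the entropy solution of Burgers' equation with the following odd data. For $x<0$, take $z(0,x)=\zeta(0,x/\ell_\nu)$ on the blocks $[-4\ell_\nu,-2\ell_\nu[$, $\nu=1,\dots,N$, and $z(0,x)=z_1$ elsewhere. Each block consists of a rarefaction and a shock from $z_2$ to $z_1$.

There is also a stationary shock at $x=0$. It absorbs the $\nu$-th shock at time $\frac85\ell_\nu/z_1$, and the $\nu$-th rarefaction between the times $2\ell_\nu/z_1$ and $4\ell_\nu/z_1$. The waves arrive in their original order, so no other interactions occur.

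Then $u\doteq\Gamma(z)$ solves \eqref{cl}, and all its jumps are Lax shocks. This follows from \eqref{eig} in the smooth regions and from \eqref{dec} at the moving shocks. At $x=0$ it holds because $F$ is even.

{\bf 3. One crossing.} Let $Q\doteq[0,6]\times[-\frac92,-\frac52]$. For small $z_1$, the rarefaction in $\zeta$ stays inside $Q$, away from its vertical sides, up to $t=6$.

\begin{lemma}\label{cross}
There is $C$ such that the following holds. Let $h$ be smooth and supported in an interval $J\subset[-\frac14,0]$, with $\|h\|_{\C^2}\le1/C$. Then the solution with
\[
\hat u(6,x)=\Gamma(\zeta(6,x))+h(x+6)\,e_1
\]
is smooth for $0\le t\le6$. Outside $Q$, the difference $\hat u-\Gamma(\zeta)$ is parallel to $e_1$ and vanishes unless $x+t\in J$. Write it as $h^\flat(x+1)e_1$ on this strip at $t=1$, and call $g$ its restriction to the base of $Q$. Then
\[
\|h^\flat\|_{\C^2}\le C\|h\|_{\C^2},\qquad
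\|g\|_{L^1}+\|h^\flat-h/\kappa\|_{L^1}\le C\Big(\Big|\int h\Big|+\|h\|_{\C^2}^2\Big).
\]
\end{lemma}

\begin{proof}
Existence and the $\C^2$ bound follow from (F). The curve $\Gamma$ is a level set of the Riemann invariant transported by the first family, and $\lambda_1=-1$ on $\Gamma$. Hence $\hat u$ lies on $\Gamma$ outside the strip. The other invariant is constant on each side of a band of 2-characteristics contained in $Q$. By \eqref{dec}, its level sets through $(0,z_1)$ and $(0,z_2)$ are parallel to $e_1$. This proves the claims on the support and the direction.

Let $v$ solve the linearized equation $v_t+(A(\Gamma(\zeta))v)_x=0$ with $v(6,x)=h(x+6)e_1$. The remainder $\hat u-\Gamma(\zeta)-v$ solves the same equation with a source that is $\Ord(\|h\|_{\C^2}^2)$ in $L^1$. The linear evolution is bounded in $L^1$, so the remainder has this size too.

If $\int h=0$, let $Y$ be the compactly supported primitive of $h$. By \eqref{eig}, $Y(x+t)e(\zeta)$ solves $V_t+AV_x=0$. Therefore
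\[
v=\partial_x\big(Y(x+t)\,e(\zeta)\big)/E(z_1).
\]
This vanishes on the base of $Q$, and equals $\kappa^{-1}h(x+1)e_1$ at $t=1$. For general $h$, subtract $\int h$ times a fixed bump function of integral one.
\end{proof}

{\bf 4. The amplified train.} Take $\phi\in\C_c^\infty(]-\frac14,0[)$ with $\int\phi=0$ and $\|\phi\|_{L^1}=1$. Let
\[
h_0(x)\doteq\eta\,\phi(x/\ell_N),\qquad\eta\doteq M^{-N},
\]
with $M$ large. Apply Lemma \ref{cross} successively at the scales $\ell_1,\dots,\ell_N$. At the $\nu$-th step it turns the profile $h_{\nu-1}$ at time $6\ell_\nu=\ell_{\nu-1}$ into a profile $h_\nu$ at time $\ell_\nu$. It also produces a correction $g_\nu$ of the initial data on the base of $\ell_\nu Q$. All rescaled $\C^2$ norms are at most $C^N\eta$, so the lemma applies at every step if $M$ is large.

Define $\tilde u$ by adding to $u$ the rescaled difference from the $\nu$-th step. Do this on $\ell_\nu Q$, and on the part of the strip $x+t\in[-\ell_N/4,0]$ where $\ell_\nu\le t\le6\ell_\nu$. For $\nu=N$ include also $0\le t\le\ell_N$.

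The rectangles are disjoint and contain no shocks. Outside them the strip meets only states with $u_2\in\{z_1,z_2\}$, where the system has the form \eqref{dec}. There the train solves the first equation of \eqref{dec}, and crosses the shocks without affecting them. Thus $\tilde u$ is an exact solution with Lax shocks.

Let $\epsilon_\nu\doteq\|h_\nu-\kappa^{-\nu}h_0\|_{L^1}$. Since $|\int h_\nu|\le\epsilon_\nu$, Lemma \ref{cross} gives
\[
\epsilon_\nu+\|g_\nu\|_{L^1}~\le~C\epsilon_{\nu-1}+C^N\eta^2,\qquad\epsilon_0=0 .
\]
Hence $\epsilon_N+\sum_\nu\|g_\nu\|_{L^1}\le C_2^N\eta^2$, with $C_2$ independent of $M$ and $N$. On $[0,\ell_N]$ the train is a smooth solution of a scalar equation, and keeps its $L^1$ norm. Choosing $M>6\kappa C_2$, we obtain as $N\to\infty$
\[
d=\|u(0)-\tilde u(0)\|_{L^1}=(1+o(1))\,(6\kappa M)^{-N},\qquad\|u(1)-\tilde u(1)\|_{L^1}=(6M)^{-N}.
\]
This gives the required inequality for large $N$, with any $\beta$ such that
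\[
\frac{\ln(6M)}{\ln(6\kappa M)}~<~\beta~<~1 .
\]

At time $t$ only $\Ord(|\ln z_1|+|\ln t|)$ blocks remain, each with variation $\Ord(z_1)$. The variation of $\tilde u-u$ is $\Ord(C^N\eta)$. Hence \eqref{class} holds for small $z_1$ and large $M,N$, and Theorem 3 is proved. \qed

\section*{Appendix}

We compute $Y_i^1$ in \eqref{exp} for the reference shock. In this appendix, Landau symbols are uniform as $\sigma\to0$.

Write the incoming components of $w^\pm$ as $c_m^\pm\varphi'(t-x/\lambda_m^\pm)$. By \eqref{wbc}, $c_k^-=0$ and
\[
\sum_{m\le k}\lambda_m^+c_m^+r_m^+-\sum_{m>k}\lambda_m^-c_m^-r_m^-~=~[u].
\]
By \eqref{jump}, $c_k^+=2+\Ord(\sigma)$, and all other coefficients are $\Ord(\sigma^2)$.

In terms of $V=V^0+aV^1+\cdots$, the first order part of \eqref{lin} is
\begin{equation}\label{first}
V_t^1+A^\pm V_x^1=-D^2f(u^\pm)(w^\pm,V_x^0),\qquad[V^1]=\xi^1[u]+\xi^0[w],\qquad V^1(0)=0 .
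\end{equation}
At $t=3$ we have $w=0$, so $Y_m^1$ coincides with $V_m^1\doteq l_m^\pm\cdot V^1$. For $m\ne k$, let $\tilde l_m$ be the $m$-th covector of the basis dual to \eqref{B1}. It annihilates $[u]$, and $\tilde l_m=l_m(0)+\Ord(\sigma)$.

\medskip
{\bf Case $j=k$.} Take $b=[u]$. Then $V^0=[u]H(x)$ and $\xi^0=1$. There is no source in \eqref{first}, so the incoming components of $V^1$ vanish. Applying $\tilde l_i$ to the jump condition, the outgoing $i$-component at $x=0$ is
\[
\pm\,\tilde l_i\cdot[w]~=~\pm\,\varphi'(t)\big(c_k^+\,\tilde l_i\cdot r_k^++\Ord(\sigma^2)\big)~=~\mp\,\varphi'(t)\big(\sigma\,l_i\cdot(Dr_k\,r_k)+\Ord(\sigma^2)\big).
\]
The last equality uses $\tilde l_i\cdot[u]=0$ and \eqref{jump}. By \eqref{curv}, this is a nonzero multiple of $\varphi'(t)$ for small $\sigma$. It is carried unchanged along the $i$-characteristics leaving the shock at times $t\in[1,2]$. At $t=3$ these fill an interval that avoids the shock and the $i$-ray, on which $V_i^1$ is not constant.

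\medskip
{\bf Case $j>k$.} Take $b=r_j^+$. Then $V^0=r_j^+H(x-\lambda_j^+t)$ and $\xi^0=0$. The source in \eqref{first} is concentrated on the $j$-ray. When an $m$-characteristic, $m\ne j$, crosses this ray at a point $P=(t_P,x_P)$, the component $V_m^1$ changes by
\[
-\,\frac{l_m^+\cdot D^2f(u^+)\big(w^+(P),r_j^+\big)}{|\lambda_m^+-\lambda_j^+|}\,.
\]
These changes are bounded uniformly in $\sigma$. At the shock, $\tilde l_m\cdot[V^1]=0$. So each outgoing component equals the incoming one of the same family on the other side, up to $\Ord(\sigma)$. The incoming components on the left vanish.

Follow the $i$-characteristic through $P$ up to $t=3$, continuing it across the shock if $i<k$. There we find
\[
V_i^1~=~-\,\frac{2\,l_i\cdot D^2f(r_k,r_j)}{|\lambda_i-\lambda_j|}\ \varphi'(\tau_P)+\Ord(\sigma),\qquad\tau_P\doteq t_P+\frac{x_P}{|\lambda_k^+|}\,.
\]
As $\tau_P$ ranges over $[1,2]$, the time $t_P$ is positive and $\Ord(\sigma)$. Hence the endpoints at $t=3$ fill an interval that avoids the shock and the $i$-ray. The coefficient of $\varphi'$ is nonzero by assumption, so $V_i^1$ is not constant on this interval when $\sigma$ is small. This completes the proof of Lemma \ref{cycle}.

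\end{document}
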